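# Exact solution of a quantum avalanche scheme for many-body delocalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve, with no mean-field approximation, a multi-scale scheme for the many-body localization (MBL) transition in one dimension. It is built on the two rules of Thiery, Huveneers, Müller and De Roeck: ergodic spots melt their surroundings, and couplings do not decay across melted regions. A conservation law gives the critical point and the localization length in closed form, and proves that the critical chain is localized. There, a given point lies in a thermal region longer than $\ell$ with probability $\exp(-\sqrt{2\ln2\,\ln\ell})$, up to powers of $\ln\ell$. At distance $\delta$ from the transition, the characteristic lengths on both sides obey $\ln L\simeq(\ln|\delta|)^2/(8\ln2)$. This differs from power-law, Kosterlitz–Thouless and Morningstar–Huse–Imbrie scaling.

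---

**Introduction** — A finite ergodic spot is expected to thermalize a localized chain once the localization length $\zeta$ exceeds $\zeta_c=1/s$, where $s$ is the entropy density [2,3]. Thiery, Huveneers, Müller and De Roeck [1] built a theory of the MBL transition on this avalanche instability. From monotonicity assumptions and the bound $\zeta\le\zeta_c$, they concluded that the critical point is localized. Their mean-field approximation gave thermal regions distributed as $\ell^{-\tau}$ with $\tau=3$, and lengths diverging with non-universal exponents $\nu_\pm$. Simulations suggested $2<\tau<3$ [1,4].

Later work proposed Kosterlitz–Thouless (KT) scaling with $\tau=2$ [5–7]. Morningstar, Huse and Imbrie (MHI) [8] then found the weaker divergence $\ln L\sim\ln\delta^{-1}\ln\ln\delta^{-1}$. They used a block renormalization group (RG) with a spatially averaged decay rate, and approximated its flow. Theirs is the most refined description that we know of; see also [9] and the reviews [10]. Rigorous results on MBL [11] concern strong disorder and do not reach the transition.

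In this Letter we implement the rules of [1] in a form that can be solved exactly. All spatial fluctuations and all cooperation between spots are kept. We derive the localization of the critical point and the saturation $\zeta=\zeta_c$ from the rules alone, and we locate the transition (Theorem 1). We then determine the critical distribution of thermal regions (Theorem 2) and the diverging scales in both phases (Theorem 3). Longer proofs are in the Supplemental Material (SM). The theorems concern the scheme, whose validity for a given Hamiltonian remains a physical assumption, as in [1].

**The avalanche scheme** —

*a. Disorder.* The chain is a translation-invariant alternation of bare ergodic spots and localized gaps, all independent. The spot lengths $k>0$ have any fixed law with $\langle k^2\rangle<\infty$. The norm of a coupling loses a factor $e^{-g}$ across a gap. We call $g$ the attenuation of the gap and take it exponentially distributed with mean $1/\epsilon$. The gap has length $\zeta_b g$, where $\zeta_b$ is the bare localization length. We fix
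$$\sigma=s\zeta_b\in[0,1)$$
and tune $\epsilon$.

For $\zeta_b>0$ and exponential $k$, this is the continuum version of the bimodal disorder of [1]. For $\zeta_b=0$ and $k=1$, it is a lattice chain with independent bond couplings $e^{-g}$.

*b. Rules.* We treat couplings in order of decreasing norm. Stage $u\ge0$ deals with norm $e^{-u}$, that is, with golden-rule times of order $e^{2u}$. By the random matrix criterion of [1,2], such a coupling to a thermal region of length $S$ is resonant if $e^{sS/2-u}>1$. With $X=sS/2$, the rules are as follows.

1. A region with $X>u$ is *active*. Each of its two fronts advances into the adjacent gap and consumes attenuation at unit rate. A region with $X\le u$ does not move.
2. When a gap is used up, the regions on its two sides fuse.

The second rule contains the "rule of halted decay" of [1]. A front that meets a stopped region continues from its far end at the same stage. An isolated spot melts a collar of length $\frac{ks}{2}(\zeta_b^{-1}-s)^{-1}$ on each side, as in [1].

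We have made two choices that differ from [1]. The gaps are exponential rather than geometric, and active regions advance together rather than smallest first. Regions still stop in order of increasing size, since $X=u$ when they stop.

*c. Observables.* The running localization length $\zeta(u)$ is the length of chain per unit of remaining attenuation. It starts from $\zeta_0=\zeta_b+\epsilon\langle k\rangle$, and its limit $\zeta$ is the typical localization length. We write $P(\ell)$ for the probability that a given point eventually lies in a thermal region longer than $\ell$. Finally, set
$$\delta=s\zeta_0\,e^{1-\sigma}-1. \tag{1}$$
This is a positive multiple of $\epsilon-\epsilon_c$, where
$$\epsilon_c=\frac{e^{\sigma-1}-\sigma}{s\langle k\rangle}>0 .$$
Constants $c,C$ and $O(\cdot)$ depend only on $s$, $\sigma$ and the law of $k$.

**Exact analysis of the scheme** —

*a. Reduction to one region.* Define a *tagged process* $X_u$ starting from $X_0=sk/2$. As long as $X_u>u$, it grows at speed $\sigma$ and jumps at rate $2\epsilon$. A jump at stage $u$ adds the value at $u$ of an independent copy of the process. At the first stage $T\le\infty$ with $X_T=T$, it stops forever.

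**Proposition 1.** *At every stage $u$, the chain is an alternation of independent regions and gaps. For a region, $sS/2$ has the law of $X_u$, and $\langle X_u^2\rangle<\infty$. The remaining attenuation of a gap is exponential with mean $1/\epsilon$.*

The proof is in SM A. Preserved independence is familiar from block RGs [5,7,12] and coalescence processes [13]. The tagged process is a relative of the continuous-time Derrida–Retaux model, and we borrow its construction on a Yule tree from [14].

*b. A conservation law.* Let $B_u=(X_u-u)_+$ be the margin by which the tagged region is active, so that $X_u=\min(T,u)+B_u$. Define
$$r(u)=2\epsilon\,\mathbb P(T>u),\qquad Q(u)=\int_0^u r=2\epsilon\langle\min(T,u)\rangle,$$
$$b(u)=2\epsilon\langle B_u\rangle,\qquad x(u)=1-\sigma-Q(u),\qquad z(u)=s\zeta(u).$$
By Proposition 1 and the law of large numbers, $\zeta(u)=\zeta_b+\epsilon\langle S\rangle$. Hence
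$$z=\sigma+2\epsilon\langle X_u\rangle=1-x+b. \tag{2}$$
While active, the tagged process grows at mean speed $\sigma+2\epsilon\langle X_u\rangle=z$. Therefore $z'=rz$, which integrates to
$$z=z(0)e^{Q}=(1+\delta)e^{-x}. \tag{3}$$
Comparing (2) and (3), we find at every stage
$$b=F(x),\qquad F(x)=(1+\delta)e^{-x}-1+x. \tag{4}$$

**Theorem 1.** *If $\epsilon\le\epsilon_c$, all thermal regions stay bounded with probability one, and $\zeta$ is the unique solution in $(0,\zeta_c]$ of*
$$\zeta\,e^{-s(\zeta-\zeta_b)}=\zeta_b+\epsilon\langle k\rangle. \tag{5}$$
*If $\epsilon>\epsilon_c$, then $\zeta(u)\to\infty$, and with probability one every bounded interval ends up inside a single thermal region.*

*Proof.* Suppose first that $Q(\infty)=2\epsilon\langle T\rangle$ is finite. Since $B_u\le T\,1_{T>u}$, dominated convergence gives $b\to0$. By (4), $x(\infty)$ is then a zero of $F$.

For $\delta>0$, $F$ has no zero. Thus $Q\to\infty$, and $\zeta(u)\to\infty$ by (3). An interval of length $\ell$ meets an open gap with probability at most $(\zeta_b+\epsilon\ell)/\zeta(u)$, which tends to zero.

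For $\delta\le0$, $F$ is strictly increasing on $[0,\infty)$, with $F(0)=\delta$ and $F(1-\sigma)=b(0)>0$. It has one zero $x_*$ in $[0,1-\sigma)$. The flow cannot pass $x_*$, because $b=0$ forces $r=0$ from then on. So $Q(\infty)$ is finite and $x(\infty)=x_*$. Equations (2) and (3) give $s\zeta=1-x_*=(1+\delta)e^{-x_*}$, which is (5).

At stage $u$, a given point lies in a region longer than $\ell$ with probability $2\epsilon\langle X_u1_{X_u>s\ell/2}\rangle/z(u)$. Since $X_u$ increases to $T$,
$$P(\ell)=\frac{2\epsilon\,\langle T\,1_{T>s\ell/2}\rangle}{1-x_*}. \tag{6}$$
This tends to zero as $\ell\to\infty$, so all regions stay bounded. ∎

*c. Discussion.* The transition depends on the law of the bare spots only through $\langle k\rangle$. At $\epsilon_c$ the chain is localized and $\zeta=\zeta_c$. For $\zeta_b>0$ the thermal fraction is $1-\zeta_b/\zeta$, so it jumps from exactly $1-\zeta_b/\zeta_c$ to $1$. Expanding (5) gives
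$$1-\zeta/\zeta_c=x_*=\sqrt{2|\delta|}+O(|\delta|). \tag{7}$$
The susceptibility $\ell^\star\propto(\zeta_c-\zeta)^{-1}$ of [1] therefore has the universal exponent $\nu_-=1/2$.

**Understanding the transition** —

*a. The flow.* We first give a heuristic guide. Fix a stage $v$ and cut all later jumps at size $v$. The margin then drifts with mean velocity $-x(v)$, so using it up adds $b/x$ to $Q$. Margins of order $v$ last until a stage of order $v/x$. By (4), one step of the flow should thus be
$$v\to v/x,\qquad x\to x-\frac{F(x)}{x}\approx\frac x2-\frac\delta x .$$
This is essentially Newton's iteration for $F$. At criticality $F$ has a double zero, so $x$ is halved at each step. After $n$ steps, $x\sim2^{-n}$ and $v\sim2^{n^2/2}$.

SM B and C prove the resulting law. Let $u(\xi)$ be the first stage at which $x=\xi$.

**Proposition 2.** *Let $\xi>0$ be small enough, with $\xi\ge2\sqrt{|\delta|}$, and put $K=\ln(1/\xi)$. Then, uniformly in $\delta$,*
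$$\ln u(\xi)=\frac{K^2}{2\ln2}+O(K\ln K). \tag{8}$$

*b. Critical regime.*

**Theorem 2.** *At $\epsilon=\epsilon_c$, as $\ell\to\infty$,*
$$\ln P(\ell)=-\sqrt{2\ln2\,\ln\ell}+O(\ln\ln\ell). \tag{9}$$

*Proof.* Here $x_*=0$, so $x(v)=\int_v^\infty r$. With $v=s\ell/2$, equation (6) reads $P(\ell)=v\,r(v)+x(v)$. Since $r$ is non-increasing,
$$x(v)\le P(\ell)\le2x(v/2).$$
By (8), $x$ stays positive at finite stages. Then $b$ and $r$ are positive, $x$ is strictly decreasing, and $v=u(x(v))$. Inverting (8) gives $\ln x(v)=-\sqrt{2\ln2\,\ln v}+O(\ln\ln v)$. ∎

A density $\ell^{-\tau}$ of regions corresponds to $P(\ell)\sim\ell^{2-\tau}$. Thus $\tau=2$, with a correction that decays faster than any power of $\ln\ell$.

In [1], the average half-chain entanglement entropy is estimated by $\int^LP(\ell)\,d\ell$. By (9) this integral is $L\exp(-\sqrt{2\ln2\,\ln L})$ up to powers of $\ln L$, in place of the mean-field $\ln L$.

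**Length and time scales** — On the localized side, let
$$L_-=\int_0^\infty P(\ell)\,d\ell$$
be the mean length of the thermal region covering a given point.

On the thermal side, let $L_+=\zeta_c/r(\infty)$. Since $r(\infty)/2=\epsilon\,\mathbb P(T=\infty)$, this measures the distance between seeds of unending avalanches, as in [1]. By (3), the density of open gaps decays as $\exp[-(1+o(1))\,u\zeta_c/L_+]$ at late stages.

Let $u_+$ be the stage at which $\zeta(u)=2\zeta_c$. The density of open gaps is then about half of its final value at criticality. So $t_+=e^{2u_+}$ is a typical thermalization time.

**Theorem 3.** *Let $\Lambda=\ln(1/|\delta|)$. As $\delta\to0$ from the appropriate side, each of $\ln L_-$, $\ln L_+$ and $\ln\ln t_+$ equals*
$$\frac{\Lambda^2}{8\ln2}+O(\Lambda\ln\Lambda). \tag{10}$$

This is (8) at $\xi=2\sqrt{|\delta|}$, where the flow leaves the critical regime. SM D shows that the rest of the flow affects only the error term.

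The constant in (10) is the same on both sides, and it is independent of $\sigma$ and of the law of $k$. The lengths diverge faster than any power, so the mean-field violation of the Harris bound [15] disappears. In particular, $L_-$ is much larger than $\ell^\star$, which is the cutoff of the region sizes in mean field.

**Conclusion** — Once couplings are ordered by their norm, the avalanche rules obey the conservation law (4). It fixes the phase diagram and, through the halving of $x$, the critical singularities (9) and (10). To our knowledge, these form a universality class not previously found for the MBL transition. We have not shown that it is unchanged under other orderings of the scheme, or under the refinements of halted decay discussed in [1,4].

---

## Supplemental Material

### A. Independence of the regions

We prove Proposition 1.

*a. Existence.* A gap with $g>2u$ is still open at stage $u$, and nothing is transmitted through an open gap. Up to stage $u$ the chain therefore splits into finite pieces, and the scheme is well defined.

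To construct $X_u$, place Poisson points of rate $2\epsilon$ on a line $[0,u]$. Attach to each point $w$ a new line $[0,w]$, and repeat. The result is a Yule tree, whose number of lines is geometrically distributed. Give each line its own $k$ and evaluate the lines recursively, ignoring points that come after a line has stopped. Then $X_u$ is at most the sum of $sk/2+\sigma u$ over all lines, so $\langle X_u^2\rangle<\infty$. We also label each jump left or right by a fair coin.

*b. Histories.* Evolve a finite block of consecutive bare spots alone, with infinite gaps on both sides. Suppose it has become a single region by stage $u$. Its *history* is the plane binary tree whose leaves carry the lengths $k$ and whose vertices carry the fusion stages $w$. The history determines $X$ along every edge, and hence when that edge is active. Let $A$ be the total active duration of all edges.

The attenuation $g$ of the gap that closes at a vertex equals the total advance, up to $w$, of the fronts facing it. It depends only on $w$ and on the two subtrees below. Moreover,
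$$\partial g/\partial w=a_{\rm l}+a_{\rm r},$$
where $a_{\rm l},a_{\rm r}\in\{0,1\}$ indicate which of the two fusing regions are active. Conversely, a history with $a_{\rm l}+a_{\rm r}\ge1$ at every vertex arises from exactly these values of $g$. Up to null sets, the change of variables from the $g$'s to the $w$'s is thus one-to-one and triangular. Its Jacobian is $\prod(a_{\rm l}+a_{\rm r})$.

Let $d$ be the total advance of the two outer fronts up to stage $u$, and weight the law of the history by $e^{-\epsilon d}$. Since $d+\sum g=2A$, the resulting measure is
$$W_u=e^{-2\epsilon A}\prod_{\rm leaves}\mathbb P(dk)\prod_{\rm vertices}\epsilon\,(a_{\rm l}+a_{\rm r})\,dw. \tag{11}$$
We regard $W_u$ as a measure on histories with any number of leaves.

Expanding the last product selects at each vertex one active region, the absorber. Following absorbers from the root to a leaf traces out a line. This line carries a factor $\mathbb P(dk)$, a factor $\exp(-2\epsilon\times\text{its active duration})$, and a factor $\epsilon\,dw$ for each absorption on either side. That is the density of two Poisson clocks of rate $\epsilon$, run while the line is active. A subtree absorbed at $w$ carries the weight $W_w$.

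By induction on the number of leaves, $W_u$ is the law of the tree generated by the tagged process. That tree is almost surely finite. So $W_u$ is a probability measure, and under it the value at the root has the law of $X_u$.

*c. Factorization.* Label the bare gaps by integers. Consider the event that gap $0$ is open at stage $u$, that the next $j$ regions have histories $h_1,\dots,h_j$, and that the $j+1$ gaps bounding them retain attenuations above $c_0,\dots,c_j$.

This happens exactly when two conditions hold. First, the $j$ blocks, evolved alone, have these histories. Second, each bounding gap exceeds $c_i$ plus the advances of the two fronts facing it. These advances are computed for the blocks and the two outer half-chains evolved alone, so they do not depend on the bounding gaps.

Integrating over the exponential bounding gaps gives the probability
$$q^2\prod_{i=1}^jW_u(dh_i)\prod_{i=0}^je^{-\epsilon c_i}.$$
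Here $q$ is the mean of $e^{-\epsilon\times\text{advance}}$ for the end of a half-chain. Taking $j=0$ and $c_0=0$ shows that $q^2$ is the probability that gap $0$ is open. Seen from an open gap, the chain thus has the stated product law on the right. Invariance under shifts of the labels extends this to both sides. ∎

### B. One step of the flow

*a. Second moments.* Define
$$V(u)=2\epsilon\langle\min(T,u)^2\rangle=2\int_0^uw\,r(w)\,dw,\qquad \beta(u)=2\epsilon\langle B_u^2\rangle,$$
$$M(u)=2\epsilon\langle X_u^2\rangle=V+2ub+\beta.$$
While the process is active, $B$ moves at velocity $\sigma-1$ and has the same jumps as $X$. Hence, for almost every $u$,
$$\beta'=2(z-1)\,b+rM. \tag{12}$$
Suppose $|\delta|\le1$ and $x(u)\ge-1$. Then $Q\le2$ and $V\le4u$, while $z$ and $b$ are bounded by (3) and (4). Gronwall's inequality applied to (12) gives
$$M(u)\le C(1+u). \tag{13}$$

*b. Comparison with a Lévy process.*

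**Lemma.** *Fix a stage $v$, and let $x,b,r,V,\beta$ denote the values at $v$. For $h>0$ put $D=x(v)-x(v+h)$.*

*(a) If $x>0$, then $D\le b/x+rhD$.*

*(b) If $\mu>0$ and $\mu\ge x$, then*
$$D\ge\frac b\mu-\frac1{4h}\Big(\frac\beta{\mu^2}+\frac{bV}{\mu^3}\Big).$$

*(c) If $x<0$ and $0<\lambda\le2|x|/V$, then $r(\infty)\ge\lambda b-\lambda^2\beta/2$.*

*Proof.* Let $R=(T-v)_+$, so that $D=2\epsilon\langle\min(R,h)\rangle$. Keep generating Poisson points $w$ and jump sizes $J_w$ after $T$, and set
$$Y_t=B_v-(1-\sigma)t+\sum_{v<w\le v+t}\min(J_w,v).$$
For $w\ge v$ we have $\min(X_w,v)=\min(T,v)$. The law of the truncated jumps therefore does not depend on $w$. So $Y$ is a Lévy process with bounded positive jumps, mean velocity $-x$ and variance $V$ per unit time. Its increments are independent of $B_v$.

Let $\theta$ be the first time at which $Y=0$. Since $Y_t\le B_{v+t}$ for $t\le R$, we have $\theta\le R$.

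(a) Wald's identity gives $2\epsilon\langle\theta\rangle=b/x$. Up to $\min(R,h)$, the processes $Y_t$ and $B_{v+t}$ coincide unless a jump larger than $v$ occurs. Hence $\min(R,h)\le\theta+hN$, where $N$ counts such jumps. They arrive at rate $2\epsilon\,\mathbb P(X_w>v)=r$, so $\langle N\rangle=r\langle\min(R,h)\rangle$. Averaging proves (a).

(b) Replace $Y_t$ by $Y_t-(\mu-x)t$, which can only decrease $\theta$. Given $B_v$, Wald's identities show that $\theta$ now has mean $B_v/\mu$ and variance $B_vV/\mu^3$. The claim follows by averaging
$$\min(R,h)\ge\min(\theta,h)\ge\theta-\theta^2/(4h).$$

(c) Since $1-e^{-y}\ge y-y^2/2$ for $y\ge0$,
$$\ln\langle e^{-\lambda(Y_t-Y_0)}\rangle\le t\,(\lambda x+\lambda^2V/2)\le0.$$
So $e^{-\lambda Y_t}$ is a supermartingale, and $\mathbb P(\theta<\infty\mid B_v)\le e^{-\lambda B_v}$. Hence
$$r(\infty)\ge2\epsilon\langle1-e^{-\lambda B_v}\rangle\ge\lambda b-\lambda^2\beta/2. \qquad ∎$$

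For $|\delta|\le1$, $-1\le x\le\mu$ and $0<\mu\le1$, part (b) and (13) give the cruder bound
$$D\ge\frac b\mu-\frac{C(1+v)}{h\mu^3}. \tag{14}$$

### C. Analysis of the flow

We prove Proposition 2. Put $\eta=1/K$, and take $\xi$ so small that $\eta\le1/24$ and $\xi<1-\sigma$.

*a. Two sequences of levels.* For $\xi\le x\le1$, Taylor's formula gives
$$\Big|\frac{F(x)}{x^2}-\frac12\Big|\le\omega(x)-\eta,\qquad \omega(x)=\frac x6+\frac{|\delta|}{x^2}+\eta\le\frac{11}{24}. \tag{15}$$
In particular $0<F(x)\le x^2$, so $x(u)$ is strictly decreasing in this range. Define
$$x_0^\pm=1-\sigma,\qquad x^\pm_{n+1}=\big(\tfrac12\pm\omega(x_n^\pm)\big)\,x_n^\pm,$$
and stop each sequence at the first index $N$ with $x_N\le\xi$.

All ratios $x_{n+1}/x_n$ lie in $[1/24,23/24]$. Thus $N\le CK$, and the sums of $x_n$ and of $|\delta|/x_n^2$ over $n<N$ are bounded by geometric series. It follows that $\sum_{n<N}\omega(x_n)\le C$, and hence
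$$c\,2^{-n}\le x_n\le C\,2^{-n}\qquad(n\le N).$$
For both sequences, $N=K/\ln2+O(1)$ and
$$\sum_{n<N}\ln\frac1{x_n}=\frac{K^2}{2\ln2}+O(K). \tag{16}$$
Dropping a bounded number of terms does not affect (16).

*b. Upper bound.* For a level $x$ that is reached, put
$$H(x)=\sup_{x\le y\le1-\sigma}y^3\,\big(1+u(y)\big).$$
Suppose that $x=x_n^+$, with $n<N$, is reached at stage $v$. Write $H=H(x)$, and note that $H\ge(1-\sigma)^3$. At any stage $w\le v$, with level $y=x(w)$,
$$V(w)=2\int_y^{1-\sigma}u(y')\,dy'\le\frac H{y^2},\qquad w\,b(w)\le\frac Hy .$$
Also $z(w)\le1$, because $y\ge\delta$. So (12) gives $\beta'\le r\,(\beta+3H/y^2)$. Using $r\,dw=-dy$ and $Q\le1$, we obtain
$$\beta(v)\le e\,\big(\beta(0)+3H/x\big)\le CH/x.$$

Part (b) of the Lemma with $\mu=x$ now reads
$$D\ge\frac{F(x)}x-\frac{CH}{hx^3}.$$
Choose $h=CH/(\eta x^4)$. By (15), $D\ge(\frac12-\omega(x))\,x$, so the level $x_{n+1}^+$ is reached by stage $v+h$. Consequently
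$$H(x_{n+1}^+)\le H+x^3h\le\frac{C\,H(x_n^+)}{\eta\,x_n^+}.$$
Iterate this up to $N$, and use $u(\xi)\le H(x_N^+)/\xi^3$. With (16) and $N\ln(C/\eta)=O(K\ln K)$, this gives the upper bound in (8).

*c. Lower bound.* For $n<N$ write $x_n=x_n^-$ and $v_n=u(x_n)$. These stages are finite by the upper bound.

For $n\le N-2$, apply part (a) of the Lemma at $v_n$ with $h=v_{n+1}-v_n$. Here $D=(\frac12+\omega(x_n))x_n\le x_n$, and (15) gives $F(x_n)/x_n\le D-\eta x_n$. Hence
$$r(v_n)\,(v_{n+1}-v_n)\ge\eta.$$
Since $r$ is non-increasing, we also have
$$r(v_{n+1})\,(v_{n+1}-v_n)\le D\le x_n .$$
Together these give $r(v_{n+1})\le r(v_n)\,x_n/\eta$. As $r(0)=2\epsilon\le C$,
$$u(\xi)\ge v_{N-1}\ge\frac\eta{r(v_{N-2})}\ge c\,\eta\prod_{n\le N-3}\frac\eta{x_n}.$$
By (16), this is the lower bound in (8). ∎

### D. Calculation of the length scales

We prove Theorem 3. Set $\xi=2\sqrt{|\delta|}$, so that $K=\Lambda/2+O(1)$. By Proposition 2, $\ln u(\xi)$ equals (10). It suffices to show that $L_-$, $L_+$ and $u_+$ all lie within a factor $e^{O(K\ln K)}$ of $u(\xi)$.

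*a. Thermal phase.* Up to stage $u(\xi)$ we have $z\le1$. By (3), we also have $z(u)\ge z(0)e^{u\,r(\infty)}$. Therefore
$$u(\xi)\le u_+\le C/r(\infty). \tag{17}$$
It remains to bound $r(\infty)$ from below.

For $|x|\le\xi$, we have $b=F(x)\ge\delta e^{-\xi}\ge\xi^2/8$. Apply (14) with $\mu=\xi$ and $h=C(1+v)\xi^{-4}$. For $C$ large enough, this lowers $x$ by at least $\xi/16$. After at most $32$ such steps the level $-\xi$ is reached, at a stage $v$ with
$$1+v\le(C\xi^{-4})^{32}\big(1+u(\xi)\big).$$
At this stage $V$ and $\beta$ are at most $C(1+v)$, by (13). Part (c) of the Lemma, with $\lambda=c\,\xi^2/(1+v)$ and $c$ small, gives
$$r(\infty)\ge\frac{c'\,\xi^4}{1+v}.$$
Hence $1/r(\infty)\le e^{O(K)}u(\xi)$. With (17), this proves (10) for $L_+$ and $t_+$.

*b. MBL phase.* Integrating (6) gives
$$L_-=\frac{2M(\infty)}{s\,(1-x_*)}.$$
By (7), $\xi/x_*\to\sqrt2$. The lower bound follows from
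$$M(\infty)\ge V(\infty)\ge2\,u(\xi)\,(\xi-x_*).$$

For the upper bound, we first bring $x$ very close to $x_*$. After stage $u(\xi)$, write $x=(1+a)x_*$ with $0\le a\le1/2$. Since $F(x_*)=0$ and $F'(y)\ge y-y^2/2$,
$$x-\frac{F(x)}x-x_*\le\frac{(x-x_*)^2}{2x}+\frac{(x-x_*)\,x}2 .$$
Apply (14) with $\mu=x$ and $h=C(1+v)x_*^{-6}$, so that its error term is at most $x_*^3$. The new value of $a$ is at most
$$\tfrac12a^2+ax_*+x_*^2\le\tfrac34a^2+2x_*^2\le\max(a^2,8x_*^2).$$
After $O(\ln K)$ steps, $a\le8x_*^2\le x_*/2$. Each step multiplies $1+v$ by $e^{O(K)}$. We have thus found a stage $v$ with
$$1+v\le e^{O(K\ln K)}u(\xi),\qquad\int_v^\infty r=x(v)-x_*\le\frac{x_*^2}2. \tag{18}$$

Next we control all later stages. By (3) and (4), $b'=-(1-z)\,r$, and $1-z\ge x_*$ throughout. Integration by parts gives
$$\int_0^ub\ge u\,b(u)+\tfrac12x_*V(u).$$
Combining this with the integral of (12), we get
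$$x_*^2M(u)\le\beta(u)+2\int_0^u(1-z)\,b=M(0)+\int_0^urM .$$
The function $M$ is non-decreasing and $Q\le1$. For $u\ge v$, (18) therefore bounds the right side by $2M(v)+\frac12x_*^2M(u)$. Since $M(u)$ is finite, we conclude that
$$M(\infty)\le\frac{4M(v)}{x_*^2}\le e^{O(K\ln K)}\,u(\xi),$$
using (13) and (18). This proves (10) for $L_-$. ∎

### E. Comparison with previous RG schemes

The table lists the leading behaviours, with $\Lambda=\ln(1/|\delta|)$. Constants are omitted in the first three rows.

| Theory | $1-\zeta/\zeta_c$ | Critical $P(\ell)$ | $\ln L$ |
|---|---|---|---|
| Mean field [1] | non-universal power of $\lvert\delta\rvert$ | $1/\ell$ | $\Lambda$ |
| KT [5,6] | $\lvert\delta\rvert^{1/2}$ | $\ell^{-o(1)}$ | $\lvert\delta\rvert^{-1/2}$ |
| MHI [8] | $1/(\Lambda\ln\Lambda)$ | $1/\ln\ell$ | $\Lambda\ln\Lambda$ |
| This work | $\sqrt{2\lvert\delta\rvert}$ | $e^{-\sqrt{2\ln2\,\ln\ell}}$ | $\Lambda^2/(8\ln2)$ |

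The value $\tau=2$ was predicted in [5,6]. The square-root cusp appears in [6], and in a continuum approximation to the mean-field flow of [1]. Both are proved here for the present scheme.

Ref. [6] derives KT scaling from avalanches and halted decay, on the assumption that a smooth flow of two variables suffices. Our scheme has both physical ingredients, yet Theorem 3 excludes the KT divergence. The additional assumption therefore fails for it.

The idea that the flow proceeds by steps $v\to v/x$ is due to MHI [8]. Our theorems do not contradict their calculation, which concerns different rules. In [7,8], a thermal block whose avalanche stops interrupts the decay only over its own length. In [1] and here, the decay is also interrupted over the melted collars, which are longer by the diverging factor $\ell^\star$. We interpret this as the reason why $x$ is halved at each step here, while it changes by a vanishing fraction per step in [8]. Which rule describes a given spin chain is a question that these schemes cannot settle.
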